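\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\scprod}{\langle}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
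\newcommand{\ee}{\mathbf e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On the Douglas--Kroll--Hess expansion]{On the radius of convergence of the Douglas--Kroll--Hess expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81Q15; Secondary 47A55, 49R05, 81Q10}
\keywords{Eigenvalues in spectral gaps, minimax values, block diagonalization, Coulomb--Dirac operator, Douglas--Kroll--Hess method}

\begin{document}

\begin{abstract}
The Douglas--Kroll--Hess method expands the block diagonalized Coulomb--Dirac operator in powers of the coupling constant. It thereby approximates the eigenvalues in the spectral gap by minimax values of semibounded operators. In the analytic formulation of Siedentop and Stockmeyer, the expansion was known to converge for nuclear charges $Z\le62$. Its radius of convergence is determined here exactly. It is the root $\gamma_*$ of an explicit equation and satisfies $0.99974<\gamma_*<0.99982$. The expansion therefore converges for all $Z\le137$, but not for all subcritical couplings. Convergence is also obtained for molecules and for several electrons. The proof rests on an abstract block diagonalization theorem for form perturbations of operators that need not be semibounded.
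\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $B$ be a self-adjoint operator whose essential spectrum has a gap around $0$, and let $Q_+$ be its spectral projection for $(0,\infty)$. The positive eigenvalues in the gap are given by the Courant minimax values $\lambda_k(B|_{\Ran Q_+})$. This description is of limited use as long as $\Ran Q_+$ is unknown. If $B$ is a perturbation of a simpler operator $A$, one would rather work with the corresponding projection $P_+$ for $A$.

One way to do so is an inf-sup principle relative to $\Ran P_+$ and its orthogonal complement, see~\cite{GS99,GLS99,DES00,MM15,SST20}. Seelmann~\cite{See} linked the principle of Griesemer, Lewis, and Siedentop~\cite{GLS99} to block diagonalization. The decisive point in his approach is that the passage from $\Ran P_+$ to $\Ran Q_+$ has to respect the operator domain or the form domain. He proved this for small operator perturbations, for off-diagonal ones of relative bound less than $1$, and in semibounded settings. He also noted that these results do not seem to reach Dirac operators with Coulomb potentials, and that the required mapping properties are hard to verify for form perturbations.

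A second way is to carry out the block diagonalization. If a unitary operator $U$ maps $\Ran Q_+$ onto $\Ran P_+$, then the eigenvalues in question are ordinary minimax values of the positive operator $UBU^{-1}|_{\Ran P_+}$. For $B=A+\gamma V$ one can expand this operator in powers of $\gamma$ and truncate the series. For the Dirac operator this is the method of Douglas and Kroll~\cite{DK74} and Hess~\cite{Hess86,JH89}, a standard tool in the quantum chemistry of heavy elements~\cite{RW15}. In the case of an atom one has $V=-1/\abs{x}$ and $\gamma=Z\alpha_{\mathrm{fs}}$, where $Z$ is the nuclear charge and $\alpha_{\mathrm{fs}}=0.00729735\ldots$ is the fine structure constant. The subcritical range is $\gamma<1$.

Siedentop and Stockmeyer~\cite{SS06} gave the method a rigorous formulation. They constructed $U$ for $Z\le93$ and proved convergence for $Z\le51$. Huber and Stockmeyer~\cite{HS07} extended this work to several electrons. Cuenin~\cite{Cue12} raised the two bounds to $Z\le124$ and $Z\le62$, respectively. To the best of our knowledge, convergence has remained open beyond this range, and thus for gold, lead, uranium, and most of the other elements for which the method is needed.

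The present work determines the exact radius of convergence. The main difficulty is the one met in~\cite{See}: the transformation $U$ has to preserve the form domain, and now it has to do so for complex couplings as well.

\subsection*{Main results}
Inner products and forms are antilinear in the first argument. The letter $c$ denotes constants that may change from line to line.

\begin{hypothesis}\label{hyp}
Let $A$ be a self-adjoint operator on a Hilbert space $\cH$ with $\Ker A=\{0\}$. Set
\[
 J:=\sign A,\quad P_\pm:=\tfrac12(I\pm J),\quad \fD:=\Dom(\abs{A}^{1/2}),\quad \fD_\pm:=\fD\cap\Ran P_\pm .
\]
Equip $\fD$ with the graph norm, and let $\fD^*\supset\cH$ be its antidual. Let $C$ be a linear map from $\fD$ to a Hilbert space $\cG$ with $\norm{Cu}\le c\norm{\abs{A}^{1/2}u}$, let $T$ be a self-adjoint contraction on $\cG$, and set $V:=C^*TC\colon\fD\to\fD^*$. Finally, let $b>0$ be such that
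\begin{equation}\label{eq:BS}
 \norm{C(A-i\eta)^{-1}C^*}\le b\quad\text{ for all }\ \eta\in\RR\setminus\{0\}.
\end{equation}
\end{hypothesis}

For $\gamma\in\CC$ we regard $A+\gamma V$ as a map from $\fD$ to $\fD^*$ and write $\fb_\gamma[u,v]:=\scprod{u,(A+\gamma V)v}$. Its restriction to $\{u\in\fD: (A+\gamma V)u\in\cH\}$ is denoted by $B_\gamma$. For real $\gamma$ with $\abs{\gamma}<1/b$ this operator is self-adjoint, see~\cite{Nen76,Kato83} or Section~\ref{sec:abstract}, and we write $Q_\pm$ for its spectral projections for the positive and negative half-axes.

The first result shows that~\eqref{eq:BS} alone yields a holomorphic block diagonalization.

\begin{theorem}\label{thm:abstract}
Assume Hypothesis~\ref{hyp}. Then $\sign B_\gamma$ extends from real $\gamma$ to a holomorphic family of bounded involutions $J_\gamma$ on the disc $\abs{\gamma}<1/b$. The spectrum of $JJ_\gamma$ does not meet $(-\infty,0]$, and the principal square root
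\[
 U_\gamma:=(JJ_\gamma)^{1/2}
\]
is holomorphic on this disc and satisfies $U_\gamma J_\gamma=JU_\gamma$. For real $\gamma$, the operator $U_\gamma$ is unitary and $\norm{P_+-Q_+}\le b\abs{\gamma}$.
\end{theorem}

The radius $1/b$ is optimal. Indeed, for the Pauli matrices $A=\sigma_3$ and $T=\sigma_1$ with $C=I$ and $b=1$ one has $J_\gamma=(1+\gamma^2)^{-1/2}(\sigma_3+\gamma\sigma_1)$.

For real $\gamma$, the functional calculus for $JJ_\gamma$ gives
\[
 U_\gamma=(P_+Q_++P_-Q_-)\bigl(I-(P_+-Q_+)^2\bigr)^{-1/2}.
\]
Thus $U_\gamma$ is the direct rotation~\cite{DK70,Kato95} from $\Ran Q_+$ to $\Ran P_+$, which is the transformation used in~\cite{SS06}. The operator
\[
 H_\gamma:=U_\gamma B_\gamma U_\gamma^{-1}|_{\Ran P_+}
\]
is unitarily equivalent to $B_\gamma|_{\Ran Q_+}$.

Now let $A=D:=-i\boldsymbol\alpha\cdot\nabla+\beta$ be the free Dirac operator on $L^2(\RR^3;\CC^4)$, so that $\fD=H^{1/2}$. We use the two classical inequalities
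\begin{equation}\label{eq:Kato}
 \abs{x}^{-1}\le\frac\pi2\sqrt{-\Delta},\qquad
 \norm[\big]{\abs{x}^{-1/2}(D-i\eta)^{-1}\abs{x}^{-1/2}}\le1\quad(\eta\in\RR),
\end{equation}
see~\cite[Section~V.5.4]{Kato95} and~\cite{Kato83}, respectively. They show that every Hermitian matrix potential with $\norm{V(x)}\le1/\abs{x}$ satisfies Hypothesis~\ref{hyp} with $C=\abs{x}^{-1/2}$, $T=\abs{x}V$, and $b=1$. For real $\gamma$, the operator $B_\gamma$ is then the distinguished self-adjoint realization. Theorem~\ref{thm:abstract} block diagonalizes it in the whole subcritical range.

On the form domain, a different threshold appears. For $-1<\gamma<1$ set
\begin{equation}\label{eq:mu}
 \mu(\gamma):=2\,\abs[\bigg]{\frac{\Gamma(a+\frac12)}{\Gamma(a)}}^2,\qquad a=\frac{\sqrt{1-\gamma^2}+i\gamma}{2}.
\end{equation}
We show in Appendix~\ref{sec:constant} that the equation
\begin{equation}\label{eq:gammastar}
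 \frac12\artanh\gamma=\artanh\mu(\gamma)+\artanh\frac2\pi
\end{equation}
has exactly one solution $\gamma_*$ in $(0,1)$, and that
\begin{equation}\label{eq:numbers}
 137\,\alpha_{\mathrm{fs}}<0.99974<\gamma_*<0.99982 .
\end{equation}

\begin{theorem}\label{thm:general}
Assume Hypothesis~\ref{hyp} with $A=D$. Suppose that $V$ is multiplication by
\[
 W(x)-\sum_j\frac{\nu_j}{\abs{x-x_j}},
\]
with finitely many distinct points $x_j\in\RR^3$, real numbers $\nu_j$, and a bounded Hermitian matrix function $W$. Set
\[
 \varrho:=\min\Bigl\{\frac1b,\ \frac{\gamma_*}{\max_j\abs{\nu_j}}\Bigr\},
\]
where $\gamma_*/0:=\infty$. Then $U_\gamma$ and $U_\gamma^{-1}$ are holomorphic families of bounded operators on $H^{1/2}$ for $\abs{\gamma}<\varrho$. In particular, for these $\gamma$ the Taylor series
\begin{equation}\label{eq:DKH}
 \fh_\gamma[u,v]:=\fb_\gamma[U_{\bar\gamma}^{-1}u,U_\gamma^{-1}v]=\sum_{n=0}^\infty\gamma^n\,\fh^{(n)}[u,v],\qquad u,v\in\fD_+,
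\end{equation}
converges in the norm of bounded forms on $\fD_+$.
\end{theorem}

The series~\eqref{eq:DKH} is the \emph{Douglas--Kroll--Hess expansion}, up to the free Foldy--Wouthuysen transformation, which does not depend on $\gamma$. Its truncations of orders one and two are the Brown--Ravenhall and the Jansen--Hess form. Our main result states that Theorem~\ref{thm:general} is sharp for the Coulomb potential.

\begin{theorem}\label{thm:coulomb}
Let $A=D$ and $V=-1/\abs{x}$. Then the radius of convergence of~\eqref{eq:DKH} is exactly $\gamma_*$. In particular, the expansion converges for every nuclear charge $Z\le137$. For each $\gamma\in(\gamma_*,1)$, on the other hand, there is a $u\in\fD_+$ for which the sequence $\gamma^n\fh^{(n)}[u,u]$ is unbounded.
\end{theorem}

\begin{remark}
(1) Convergence of~\eqref{eq:DKH} implies norm resolvent convergence and convergence of all minimax values at a geometric rate, see Proposition~\ref{prop:eigenvalues}. The negative part of Theorem~\ref{thm:coulomb} concerns the series of forms only. It makes no statement about the perturbation series of a single eigenvalue.

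(2) In the chemistry literature the transformation is often built as a product of unitary factors, one for each order. The resulting Hamiltonians agree with~\eqref{eq:DKH} up to second order. Beyond that order they differ from it by a formal block diagonal unitary transformation that depends on the chosen factors. Such variants are not treated here.
\end{remark}

Section~\ref{sec:applications} contains the consequences for eigenvalues in the gap and discusses molecules as an example. Theorem~\ref{thm:abstract} is proved in Section~\ref{sec:abstract}. Section~\ref{sec:massless} deals with the massless Coulomb--Dirac operator, where $\gamma_*$ originates. Theorems~\ref{thm:general} and~\ref{thm:coulomb} are reduced to the massless case in Section~\ref{sec:proofs}, and Appendix~\ref{sec:constant} computes $\gamma_*$.

\section{Applications and examples}\label{sec:applications}

Throughout this section we are in the situation of Theorem~\ref{thm:general}, and $\gamma$ is real with $\abs{\gamma}<\varrho$. Let $\fh_{\gamma,n}:=\sum_{l=0}^n\gamma^l\fh^{(l)}$ be the truncated form on $\fD_+$.

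\begin{proposition}\label{prop:eigenvalues}
\textup{(a)} One has $\Dom(\abs{B_\gamma}^{1/2})=\fD$. Moreover, $\fb_\gamma$ is the form associated with $B_\gamma$, and $\fh_\gamma$ is the closed form of $H_\gamma$.

\textup{(b)} Let $\abs{\gamma}/\varrho<q<1$. For all sufficiently large $n$, the form $\fh_{\gamma,n}$ is closed and positive. The associated operator $H_{\gamma,n}$ satisfies $\norm{H_{\gamma,n}^{-1}-H_\gamma^{-1}}\le cq^n$ and
\[
 \abs[\big]{\lambda_k(H_{\gamma,n})-\lambda_k(B_\gamma|_{\Ran Q_+})}\le cq^n\,\lambda_k(B_\gamma|_{\Ran Q_+})\quad\text{ for all }\ k\in\NN,
\]
with $c$ independent of $k$ and $n$.
\end{proposition}

\begin{proof}
(a). Since $0$ lies in the resolvent set of $D$, the bound~\eqref{eq:BS} extends to $\eta=0$. By~\eqref{eq:resolvent} below, $A+\gamma V\colon\fD\to\fD^*$ is therefore an isomorphism. In particular, $\Dom(B_\gamma)$ is dense in $\fD$.

By Theorem~\ref{thm:general}, $J_\gamma=JU_\gamma^2$ is an isomorphism of $\fD$. Hence the bounded form $\fb_\gamma[u,J_\gamma v]$ also induces an isomorphism from $\fD$ to $\fD^*$. On $\Dom(B_\gamma)$ it equals $\scprod{u,\abs{B_\gamma}v}$. It is thus nonnegative, and consequently coercive on $\fD$. So the norms $\norm{\abs{B_\gamma}^{1/2}u}$ and $\norm{u}_\fD$ are equivalent on $\Dom(B_\gamma)$, which is dense in both spaces. This proves the assertions on $B_\gamma$. The one on $H_\gamma$ follows because $U_\gamma$ maps $\fD\cap\Ran Q_+$ onto $\fD_+$.

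(b). The forms $\fh^{(l)}$ are symmetric. Cauchy's estimates and the coercivity of $\fh_\gamma$ give
\[
 (1-cq^n)\,\fh_\gamma\le\fh_{\gamma,n}\le(1+cq^n)\,\fh_\gamma .
\]
The claims follow from Courant's minimax principle and the fact that inversion reverses the order of positive operators.
\end{proof}

For $N$ electrons and a fixed $\alpha\ge0$, let $\fb_\gamma^N$ be the form of
\[
 \sum_{i=1}^N(D+\gamma V)_i+\alpha\sum_{i<l}\abs{y_i-y_l}^{-1}
\]
on $H^{1/2}(\RR^{3N})$, where $y_i$ is the position of the $i$th electron. Its restriction to $\bigwedge^N\Ran Q_+$ defines the no-pair Hamiltonian in the Furry picture. The next result extends that of~\cite{HS07}; for atoms it covers all $Z\le137$.

\begin{corollary}
The Taylor series in $\gamma$ of the forms
\[
 \fb_\gamma^N\bigl[(U_{\bar\gamma}^{-1})^{\otimes N}u,(U_\gamma^{-1})^{\otimes N}v\bigr],\qquad u,v\in H^{1/2}(\RR^{3N})\cap{\textstyle\bigwedge^N}\Ran P_+,
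\]
has radius of convergence at least $\varrho$. Proposition~\ref{prop:eigenvalues}\,\textup{(b)} holds for its truncations, with the no-pair Hamiltonian in place of $B_\gamma|_{\Ran Q_+}$ and its conjugate by $U_\gamma^{\otimes N}$ in place of $H_\gamma$.
\end{corollary}

\begin{proof}
The family $U_\gamma^{-1}$ is holomorphic on both $L^2$ and $H^{1/2}$, so its $N$th tensor power is holomorphic on $H^{1/2}(\RR^{3N})$. The interaction is a bounded form on this space by~\eqref{eq:Kato}. It is nonnegative, so the transformed form is coercive for real $\gamma$. Now argue as in the preceding proof.
\end{proof}

Theorem~\ref{thm:general} also supplies the mapping property on which~\cite{GLS99,See} are based.

\begin{corollary}
The operator $P_+Q_+$ maps $\fD_+$ bijectively onto itself. If $\gamma V\le0$, then
\[
 \lambda_k(B_\gamma|_{\Ran Q_+})=\inf_{\substack{\fM\subset\fD_+\\ \dim\fM=k}}\ \sup_{\substack{u\in\fM\oplus\fD_-\\ \norm{u}=1}}\fb_\gamma[u,u]\quad\text{ for all }\ k\in\NN .
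\]
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:general} shows that $S:=(J+J_\gamma)/2$ is an isomorphism of $\fD$. Since $S^2$ commutes with $P_+$ and $S^2P_+=P_+Q_+P_+$, the first claim follows. By~\cite[Proposition~3.1\,(a)]{See}, the formula holds whenever the form domains agree, $\fb_\gamma\le0$ on $\fD_-$, and $P_+Q_+\fD_+\supset\fD_+$. All three conditions are satisfied.
\end{proof}

For Coulomb potentials the last formula is known by other methods~\cite{DES00,MM15}. The corollary shows that the approach of~\cite{GLS99,See} reaches all $Z\le137$ as well.

\subsection*{An example. Molecules}
For an atom with an extended nucleus, $V$ is bounded and $\abs{V(x)}\le1/\abs{x}$, so that $\varrho=1$. For several nuclei we need an estimate on $b$.

\begin{proposition}
Let $V=-\sum_jZ_j\abs{x-x_j}^{-1}$ with $Z_j>0$ and $\abs{x_i-x_j}\ge\delta\ge3$ for $i\neq j$. Set $Z_{\max}:=\max_jZ_j$ and $Z_{\mathrm{tot}}:=\sum_jZ_j$. Then Hypothesis~\ref{hyp} holds with
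\[
 b=Z_{\max}+6Z_{\mathrm{tot}}/\delta .
\]
\end{proposition}

\begin{proof}
Let $\ell:=\delta/3$, and write $-V=C_1^2+C_2^2$ with $C_1,C_2\ge0$ and
\[
 C_1^2=\sum_jZ_j\abs{x-x_j}^{-1}1_{\{\abs{x-x_j}<\ell\}}.
\]
Then $C_2^2\le b_2:=Z_{\mathrm{tot}}/\ell$. We take $Cu:=(C_1u,C_2u)$ and $T=-I$.

With $m:=\sqrt{1+\eta^2}$, the convolution kernel of $R:=(D-i\eta)^{-1}$ has norm at most $(2m+1/\abs{x})e^{-m\abs{x}}/(4\pi\abs{x})$. For $\abs{x}\ge\ell$ this is at most $3e^{-\ell}/(4\pi\ell)$. The balls around the nuclei have mutual distance at least $\ell$, and $\int_{\abs{x}<\ell}\abs{x}^{-1}\dd x=2\pi\ell^2$. Using~\eqref{eq:Kato} within each ball and the Cauchy--Schwarz inequality between different balls, we get
\[
 \norm{C_1RC_1}\le b_1:=Z_{\max}+\tfrac32Z_{\mathrm{tot}}\,\ell e^{-\ell}.
\]
The same argument, with the hydrogen bound $2/\abs{x}\le1-\Delta$ in place of~\eqref{eq:Kato}, gives $\norm{C_1R}^2\le\norm{C_1(1-\Delta)^{-1}C_1}\le b_1$, and likewise for $R^*$. Thus $\norm{C_iRC_l}\le\sqrt{b_ib_l}$ for $i,l\in\{1,2\}$. It follows that $\norm{CRC^*}\le b_1+b_2\le Z_{\max}+2Z_{\mathrm{tot}}/\ell$.
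\end{proof}

In our units the Bohr radius is $1/\alpha_{\mathrm{fs}}$, and here the physical coupling is $\gamma=\alpha_{\mathrm{fs}}$. The expansion therefore converges, for instance, for every molecule with $Z_{\max}\le118$ and $Z_{\mathrm{tot}}\le430$ whose nuclei are at least one Bohr radius apart.

\section{Proof of Theorem~\ref{thm:abstract}: An abstract block diagonalization}\label{sec:abstract}

Assume Hypothesis~\ref{hyp}, and let $\abs{\gamma}<1/b$. We have $C=F\abs{A}^{1/2}$ with a bounded operator $F\colon\cH\to\cG$. For real $\eta\ne0$ set $R_0(\eta):=(A-i\eta)^{-1}$ and $K(\eta):=CR_0(\eta)C^*$. Direct multiplication shows that $A+\gamma V-i\eta\colon\fD\to\fD^*$ has the inverse
\begin{equation}\label{eq:resolvent}
 R_\gamma(\eta)=R_0(\eta)-\gamma R_0(\eta)C^*T\bigl(I+\gamma K(\eta)T\bigr)^{-1}CR_0(\eta).
\end{equation}
For real $\gamma$, the operator $B_\gamma$ is symmetric and $B_\gamma\pm i$ are surjective, so $B_\gamma$ is self-adjoint. If $\abs{A}\ge m\ge0$, then~\eqref{eq:resolvent} also yields the following bounds on $\cH$, locally uniformly in $\gamma$:
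\begin{equation}\label{eq:resbounds}
 \norm{R_\gamma(\eta)}\le c\,(m+\abs{\eta})^{-1},\qquad \norm{\abs{A}^{1/2}R_\gamma(\eta)}\le c\,(m+\abs{\eta})^{-1/2}.
\end{equation}

We pass to the variable $s$ dual to $\eta$, with the convention $\hat f(\eta)=\int e^{i\eta s}f(s)\dd s$. For real $\lambda\ne0$, the function $(\lambda-i\eta)^{-1}$ is the Fourier transform of
\[
 g_\lambda(s):=\sign(\lambda)\,e^{-\lambda s}\,1_{\{\lambda s>0\}}.
\]
Since $\int\abs{\lambda}g_\lambda(s)^2\dd s=1/2$, the formulas
\[
 (Lu)(s):=F\abs{A}^{1/2}g_A(s)u,\qquad (M^*u)(s):=(Lu)(-s)
\]
define bounded operators $L\colon\cH\to L^2(\RR;\cG)$ and $M\colon L^2(\RR;\cG)\to\cH$. They satisfy $\widehat{Lu}(\eta)=CR_0(\eta)u$ and $\widehat{M^*u}(\eta)=CR_0(\eta)^*u$. Let $K$ be the Fourier multiplier on $L^2(\RR;\cG)$ with symbol $K(\eta)$, so that $\norm{K}\le b$. By~\eqref{eq:resolvent} and Plancherel's theorem, the following limit exists in the weak operator topology:
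\begin{equation}\label{eq:sign}
 J_\gamma:=\lim_{n\to\infty}\frac1\pi\int_{1/n<\abs{\eta}<n}R_\gamma(\eta)\dd\eta=J-2\gamma MT(I+\gamma KT)^{-1}L .
\end{equation}
The right-hand side is holomorphic in $\gamma$. For real $\gamma$, the spectral theorem gives $J_\gamma=\sign B_\gamma$.

The key observation is that $LJM$ is the off-diagonal part of $K$ with respect to the two half-lines. This is the factorization of a Hankel operator familiar from linear systems theory, cf.~\cite[Chapter~11]{Pel03}. It allows us to invert all convex combinations of $J$ and $J_\gamma$.

\begin{lemma}\label{lem:key}
Let $\tau\in\CC$ satisfy $(\abs{\tau}+\abs{1-\tau})\,b\abs{\gamma}<1$; this includes every $\tau\in[0,1]$. Then
\[
 S_{\tau,\gamma}:=(1-\tau)J+\tau J_\gamma
\]
is boundedly invertible. If $\varepsilon$ denotes multiplication by $\sign s$ on $L^2(\RR;\cG)$ and $K_\tau:=(1-\tau)K+\tau\varepsilon K\varepsilon$, then
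\begin{equation}\label{eq:inverse}
 S_{\tau,\gamma}^{-1}=J+2\tau\gamma\,JMT(I+\gamma K_\tau T)^{-1}LJ .
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:hankel}
 2LJM=K-\varepsilon K\varepsilon .
\end{equation}
Both sides have the outer factors $F$ and $F^*$, so we may take $F=I$. By the spectral theorem it then suffices to consider the case where $A$ is a real number $\lambda\ne0$. In that case $K$ is convolution with $\abs{\lambda}g_\lambda$, and~\eqref{eq:hankel} reduces to the identity
\[
 \sign(\lambda)\,g_\lambda(s)\,g_\lambda(-s')=1_{\{ss'<0\}}\,g_\lambda(s-s').
\]

Since $\norm{\gamma K_\tau T}<1$, we may set $N_\tau:=\gamma T(I+\gamma K_\tau T)^{-1}$. By~\eqref{eq:hankel} we have $K-K_\tau=2\tau LJM$, so that the resolvent identity reads
\[
 N_\tau-N_0=2\tau N_0LJMN_\tau=2\tau N_\tau LJMN_0 .
\]
Moreover, $S_{\tau,\gamma}=J-2\tau MN_0L$ by~\eqref{eq:sign}. Therefore
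\[
 S_{\tau,\gamma}(J+2\tau JMN_\tau LJ)=I+2\tau M\bigl(N_\tau-N_0-2\tau N_0LJMN_\tau\bigr)LJ=I .
\]
The product in the opposite order is computed in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Lemma~\ref{lem:key} with $\tau=1$ shows that $J_\gamma$ is invertible. For real $\gamma$ we thus have $\Ker B_\gamma=\{0\}$ and $J_\gamma^2=I$. The latter identity extends to the disc by analyticity.

The operator $1-\tau+\tau JJ_\gamma=JS_{\tau,\gamma}$ is invertible for $\tau\in(0,1]$. Hence the spectrum of $JJ_\gamma$ avoids $(-\infty,0]$, and $U_\gamma$ is well defined and holomorphic. It is unitary for real $\gamma$, because $JJ_\gamma$ is. From $J(JJ_\gamma)J=(JJ_\gamma)^{-1}$ we obtain $JU_\gamma J=U_\gamma^{-1}$, and thus $U_\gamma^{-1}JU_\gamma=JU_\gamma^2=J_\gamma$.

Finally, let $\gamma$ be real, and let $\abs{w}=1$ with $\abs{1-w}>2b\abs{\gamma}$. Then $\tau=1/(1-w)$ is admissible in Lemma~\ref{lem:key}, so $w$ is not in the spectrum of $JJ_\gamma$. This gives $\norm{P_+-Q_+}=\frac12\norm{I-JJ_\gamma}\le b\abs{\gamma}$.
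\end{proof}

For $w\notin(-\infty,0]$, the number $w^{-1/2}$ is the mean of $(1-\tau+\tau w)^{-1}$ with respect to the arcsine distribution on $[0,1]$. Hence
\begin{equation}\label{eq:U}
 U_\gamma^{-1}=\Sigma_\gamma J,\qquad U_\gamma=J\Sigma_\gamma,\qquad\text{where }\ \Sigma_\gamma:=\frac1\pi\int_0^1S_{\tau,\gamma}^{-1}\frac{\mathrm d\tau}{\sqrt{\tau(1-\tau)}} .
\end{equation}
Together with~\eqref{eq:inverse}, this gives a closed formula for every Taylor coefficient of $U_\gamma$. It also reduces Theorem~\ref{thm:general} to a bound for $S_{\tau,\gamma}^{-1}$ on $H^{1/2}$.

\section{The massless operator}\label{sec:massless}

A superscript $0$ refers to the objects of Section~\ref{sec:abstract} for $A^0=-i\boldsymbol\alpha\cdot\nabla$, $C=\abs{x}^{-1/2}$, and $T=-I$. By scaling, the second inequality in~\eqref{eq:Kato} holds for every positive mass. For $\eta\neq0$ it therefore holds for mass zero as well, so we may take $b=1$. The goal of this section is the following result.

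\begin{proposition}\label{prop:massless}
Let $0<\gamma_0<\gamma_*$. Then the operators $(S^0_{\tau,\gamma})^{-1}$ with $\tau\in[0,1]$ and $\abs{\gamma}\le\gamma_0$ are uniformly bounded on $H^{1/2}$.
\end{proposition}

We use the Mellin transform, as is customary for this operator, cf.~\cite{MM17}. The symbol of $J^0_\gamma$ is read off from homogeneous solutions of $(\partial_s+B^0_\gamma)u=0$, in the spirit of Kondrat'ev's method for conical singularities~\cite{Kon67}.

\subsection*{Mellin multipliers}
The space $L^2(\RR^3;\CC^4)$ is an orthogonal sum of \emph{channels}, each labelled by some $\kappa\in\NN$, see~\cite[Section~4.6]{Tha92}. A channel consists of the functions $u=r^{-1}(f_1(r)Y_1+f_2(r)Y_2)$ with $r=\abs{x}$ and $f\in L^2(\RR_+;\CC^2)$. Here $Y_1$ and $Y_2$ are fixed normalized $\CC^4$-valued spherical harmonics of degrees $\kappa-1$ and $\kappa$. With a suitable choice of their phases, $A^0-\gamma/\abs{x}$ acts on $f$ as
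\[
 d_{\kappa,\gamma}=-\cE\partial_r+\frac{\kappa\sigma_1-\gamma}{r},\qquad
 \cE=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

Set $\tilde f(z):=\int_0^\infty r^{-z-1/2}f(r)\dd r$. Then $\int\abs{\tilde f(t+i\xi)}^2\dd\xi=2\pi\norm{r^{-t}f}^2$, and $f$ is recovered by integrating $(2\pi i)^{-1}r^{z-1/2}\tilde f(z)$ over a vertical line. For a scalar $f\in C_c^\infty(\RR_+)$ and a normalized spherical harmonic $Y$ of degree $l$ one has
\[
 \norm[\big]{(-\Delta)^{1/4}r^{-1}fY}^2=\frac1\pi\int_\RR\abs[\bigg]{\frac{\Gamma(\frac{l+2+i\xi}{2})}{\Gamma(\frac{l+1+i\xi}{2})}}^2\abs{\tilde f(\tfrac12+i\xi)}^2\dd\xi,
\]
see, e.g.,~\cite{Yaf99}. By Stirling's formula, we thus have in each channel
\begin{equation}\label{eq:Hhalf}
 \norm{(-\Delta)^{1/4}u}^2\asymp\int_\RR(\kappa+\abs{\xi})\,\abs{\tilde f(\tfrac12+i\xi)}^2\dd\xi,
\end{equation}
with constants independent of $\kappa$. Finiteness of the right-hand side means that $f$ belongs to $H^{1/2}(\RR)$ as a function of $\log r$. After adding the $L^2$-norm, test functions are dense in the spaces defined by either side. Hence~\eqref{eq:Hhalf} characterizes $H^{1/2}$ within the channel.

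Let $a_\kappa$, $\kappa\in\NN$, be $2\times2$ matrix functions that are holomorphic near the strip $0\le\Re z\le\frac12$ and bounded on it by a common constant $c_a$. Let $\Op(a)$ be the operator on $L^2$ that multiplies $\tilde f$ by $a_\kappa$ on the line $\Re z=0$ in each channel. For $f\in C_c^\infty$ we may shift the contour in the inversion formula. This shows that $\Op(a)$ also multiplies $\tilde f$ by $a_\kappa$ on the line $\Re z=\frac12$. By~\eqref{eq:Hhalf} and density,
\begin{equation}\label{eq:multiplier}
 \norm{\Op(a)}_{H^{1/2}\to H^{1/2}}\le c\,c_a .
\end{equation}

\subsection*{The angular equation}
Write $\ee(\vartheta):=(\cos\vartheta,\sin\vartheta)^{\mathsf T}$ for $\vartheta\in\CC$. For $z\in\CC$ and $\abs{\gamma}<1$ consider
\begin{equation}\label{eq:angular}
 -\cE\phi'+\frac{\kappa}{\sin\theta}\,\sigma_1\phi=(z+\gamma\cot\theta)\,\phi,\qquad0<\theta\le\frac\pi2 .
\end{equation}
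The point $\theta=0$ is regular singular with exponents $\pm\Upsilon$, where $\Upsilon=\sqrt{\kappa^2-\gamma^2}$ has positive real part. The Frobenius method gives a unique solution $\phi(\theta;z,\gamma)$ such that $\theta^{-\Upsilon}\phi$ is holomorphic for $\abs{\theta}<\pi$ and equals $\ee(\frac12\arcsin(\gamma/\kappa))$ at $\theta=0$. It depends holomorphically on $z$ and $\gamma$.

The relevance of~\eqref{eq:angular} is as follows. In polar coordinates $s=\rho\cos\theta$, $r=\rho\sin\theta$ one has $\partial_s-\cE\partial_r=e^{-\theta\cE}(\partial_\rho-\rho^{-1}\cE\partial_\theta)$. Using $\sigma_1\cE=-\cE\sigma_1$ and $e^{\theta\cE}/\sin\theta=\cot\theta+\cE$, one finds that
\begin{equation}\label{eq:homogeneous}
 u_z(s,r):=\rho^{z-1/2}\,e^{-\gamma\theta}\,e^{\theta\cE/2}\,\phi(\theta;-z,\gamma)
\end{equation}
solves $(\partial_s+d_{\kappa,\gamma})u_z=0$ for $s\ge0$, $r>0$.

As long as $\phi_1^2+\phi_2^2\neq0$, the vector $\phi$ is a nonzero multiple of $\ee(\varphi)$, where the complex Pr\"ufer angle $\varphi=\varphi_\kappa(\theta;z,\gamma)$ satisfies
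\begin{equation}\label{eq:pruefer}
 \varphi'=z+\gamma\cot\theta-\frac{\kappa\sin2\varphi}{\sin\theta},\qquad\varphi(0)=\frac12\arcsin\frac\gamma\kappa .
\end{equation}
If $\varphi$ exists up to $\theta=\pi/2$, we set $\Phi_\kappa(z,\gamma):=\varphi_\kappa(\pi/2;z,\gamma)$. Clearly,
\begin{equation}\label{eq:symmetry}
 \Phi_\kappa(-z,-\gamma)=-\Phi_\kappa(z,\gamma),\qquad\Phi_\kappa(\bar z,\bar\gamma)=\overline{\Phi_\kappa(z,\gamma)} .
\end{equation}

For real $z$ and $\gamma$ the angle exists on $[0,\pi/2]$. Differentiating~\eqref{eq:pruefer} and using $(\abs{\phi}^2)'=2\kappa\abs{\phi}^2\cos(2\varphi)/\sin\theta$, we obtain for $\theta>0$
\begin{equation}\label{eq:monotone}
 \abs{\phi}^2\partial_z\varphi=\int_0^\theta\abs{\phi(t)}^2\dd t>0,\qquad
 \abs{\phi}^2\partial_\gamma\varphi=\int_0^\theta\abs{\phi(t)}^2\cot t\dd t>0 .
\end{equation}
For $z=\gamma=0$ one has $\varphi=0$. For $\kappa=1$ and $z=\frac12+\Upsilon$ the solution is $\phi=(\sin\theta)^\Upsilon e^{-\gamma\theta}\ee(\frac12(\arcsin\gamma+\theta))$. By monotonicity, it follows that on $[0,\pi/2]$
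\begin{equation}\label{eq:barrier}
 0<\varphi_1(\,\cdot\,;E,g)<\frac\pi2\qquad\text{if }\ 0<g<1,\quad0\le E\le\tfrac12+\sqrt{1-g^2}.
\end{equation}
The function
\[
 \omega(g):=\Phi_1(\tfrac12,g),\qquad-1<g<1,
\]
is therefore strictly increasing, with $\abs{\omega}<\pi/2$ and $\omega(0)>0$. The constant $\gamma_*$ enters the proofs only through the identity
\begin{equation}\label{eq:critical}
 \omega(\gamma_*)+\omega(0)=\frac\pi2,
\end{equation}
which is proved in Appendix~\ref{sec:constant}.

The next lemma controls complex parameters by real ones.

\begin{lemma}\label{lem:comparison}
Let $\kappa\in\NN$, $\abs{\Re z}\le\frac12$, and $\abs{\gamma}<1$. Then $\Phi_\kappa$ is defined and holomorphic near $(z,\gamma)$. If $\Re\gamma\ge0$, then
\[
 -\omega(0)\le\Re\Phi_\kappa(z,\gamma)\le\omega(\Re\gamma).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $\Re\gamma\ge0$. Choose $g_+\in(\Re\gamma,1)$, $g_-\in(0,g_+)$, and $E$ with $\frac12<E\le\frac12+\sqrt{1-g_+^2}$. By~\eqref{eq:barrier}, the functions $\psi_\pm:=\varphi_1(\,\cdot\,;E,g_\pm)$ take values in a compact subset of $(0,\pi/2)$. We claim that
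\begin{equation}\label{eq:trap}
 -\psi_-<\Re\varphi<\psi_+
\end{equation}
as long as $\varphi=\varphi_\kappa(\,\cdot\,;z,\gamma)$ exists.

Note that $\Re\sin2\varphi=\sin(2\Re\varphi)\cosh(2\Im\varphi)$. At $\theta=0$ this gives $0\le\Re\varphi\le\frac12\arcsin\Re\gamma$, so~\eqref{eq:trap} holds there. At a first point with $\Re\varphi=\psi_+$ we would have
\[
 \Re\varphi'=\Re z+\Re\gamma\cot\theta-\frac{\kappa\sin(2\psi_+)\cosh(2\Im\varphi)}{\sin\theta}
 <E+g_+\cot\theta-\frac{\sin2\psi_+}{\sin\theta}=\psi_+',
\]
which is impossible. In the same way, $\Re\varphi'>-\psi_-'$ at any point with $\Re\varphi=-\psi_-$. This proves~\eqref{eq:trap}.

Suppose now that $\phi_1^2+\phi_2^2$ has a first zero $\theta_1\in(0,\pi/2]$. Since $\phi(\theta_1)\ne0$, one of the functions $\zeta_\pm:=(\phi_1\pm i\phi_2)/(\phi_1\mp i\phi_2)=e^{\pm2i\varphi}$ is smooth near $\theta_1$ and vanishes there. These functions satisfy
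\[
 \zeta_\pm'=\pm2i(z+\gamma\cot\theta)\zeta_\pm+\frac{\kappa}{\sin\theta}(1-\zeta_\pm^2).
\]
So the derivative at the zero is positive, and $\zeta_\pm/\abs{\zeta_\pm}=e^{\pm2i\Re\varphi}\to-1$ as $\theta\uparrow\theta_1$. This contradicts~\eqref{eq:trap}.

Hence $\varphi$ exists on $[0,\pi/2]$. It then does so for nearby parameters too, and depends holomorphically on them. It remains to let $E\downarrow\frac12$, $g_-\downarrow0$, and $g_+\downarrow\Re\gamma$ in~\eqref{eq:trap}.
\end{proof}

\subsection*{The symbol of the spectral projection}
For $\abs{\Re z}\le\frac12$ and $\abs{\gamma}<1$ set
\[
 \ee_\pm(z,\gamma):=\ee\bigl(\Phi_\kappa(\mp z,\gamma)\pm\tfrac\pi4\bigr).
\]
Whenever these two vectors are linearly independent, let $\Pi_\kappa(z,\gamma)$ be the projection of $\CC^2$ onto $\CC\ee_+$ along $\CC\ee_-$. Set $\Lambda_\kappa(z,\gamma):=\tr\bigl(\Pi_\kappa(z,0)\Pi_\kappa(z,\gamma)\bigr)$. Since $\Pi_\kappa v=\ee_+\det(v,\ee_-)/\det(\ee_+,\ee_-)$, we obtain from~\eqref{eq:symmetry}
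\begin{equation}\label{eq:Lambda}
 \Lambda_\kappa(z,\gamma)=\frac{\cos\bigl(\Phi_\kappa(z,\gamma)+\Phi_\kappa(z,0)\bigr)\,\cos\bigl(\Phi_\kappa(z,-\gamma)+\Phi_\kappa(z,0)\bigr)}{\cos\bigl(2\Phi_\kappa(z,0)\bigr)\,\cos\bigl(\Phi_\kappa(z,\gamma)+\Phi_\kappa(z,-\gamma)\bigr)} .
\end{equation}

\begin{lemma}\label{lem:uniform}
Let $0<\gamma_0<\gamma_*$. For $\kappa\in\NN$, $\abs{\Re z}\le\frac12$, and $\abs{\gamma}\le\gamma_0$, the projections $\Pi_\kappa(z,\gamma)$ are defined and uniformly bounded, and the numbers $\Lambda_\kappa(z,\gamma)$ lie in a fixed compact subset of $\CC\setminus(-\infty,0]$.
\end{lemma}

\begin{proof}
Identify the line $\CC v\subset\CC^2$ with the point $(v_1+iv_2)/(v_1-iv_2)$ of the Riemann sphere. Let $\mathcal O$ be the open set of all quadruples $(p_+,q_+,p_-,q_-)$ for which some circle on the sphere strictly separates $p_+,q_+$ from $p_-,q_-$. On $\mathcal O$, the projection onto $p_+$ along $p_-$ and the projection onto $q_+$ along $q_-$ are continuous. The trace of their product is the cross ratio
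\[
 \frac{(q_+-p_-)(p_+-q_-)}{(p_+-p_-)(q_+-q_-)} .
\]
This number is not in $(-\infty,0]$. Indeed, it equals $1$ if $p_-=q_-$. Otherwise a M\"obius transformation achieves $p_-=0$ and $q_-=\infty$. The cross ratio is then $q_+/p_+$, where $p_+$ and $q_+$ lie in a Euclidean disc not containing $0$.

It therefore suffices to show that the quadruples given by
\[
 p_\pm=\pm i\,e^{2i\Phi_\kappa(\mp z,0)},\qquad q_\pm=\pm i\,e^{2i\Phi_\kappa(\mp z,\gamma)}
\]
form a relatively compact subset of $\mathcal O$. By Lemma~\ref{lem:comparison} and~\eqref{eq:symmetry}, the functions $\Phi_\kappa(\pm z,\cdot)$ are holomorphic on the unit disc with real part in $(-\pi/2,\pi/2)$. The Borel--Carath\'eodory inequality gives
\[
 \abs{\Im\Phi_\kappa(\pm z,\gamma)\mp y}\le c,\qquad y:=\Im\Phi_\kappa(z,0),
\]
where $c$ depends only on $\gamma_0$.

Consider a convergent sequence of our quadruples. Passing to a subsequence, we may assume that $\Re\gamma$ does not change sign and that $y$ converges in $[-\infty,\infty]$. If $\abs{y}\to\infty$, the limit is $(\infty,\infty,0,0)$ or $(0,0,\infty,\infty)$, which belongs to $\mathcal O$.

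Otherwise the four limit points are finite and nonzero. By Lemma~\ref{lem:comparison}, the real parts of the four angles $\Phi_\kappa(\pm z,0)$, $\Phi_\kappa(\pm z,\gamma)$ all lie in $[-\omega(0),\omega(\gamma_0)]$, or all lie in the reflected interval. By~\eqref{eq:critical}, this interval has length less than $\pi/2$. Hence, in the limit, $p_+$ and $q_+$ lie in a closed sector of opening less than $\pi$, while $p_-$ and $q_-$ lie in the opposite sector. A line through the origin separates them.
\end{proof}

\begin{lemma}\label{lem:symbol}
For $\abs{\gamma}<\gamma_*$ one has $J^0_\gamma=\Op\bigl(2\Pi(\cdot,\gamma)-1\bigr)$.
\end{lemma}

\begin{proof}
Both sides are holomorphic families of bounded operators on $L^2$, the right-hand side by Lemma~\ref{lem:uniform}. We may thus assume that $-\frac12<\gamma<\frac12$. By Hardy's inequality and the Kato--Rellich theorem, $C_c^\infty(\RR_+;\CC^2)$ is then a core for the part $d$ of $B_\gamma^0$ in a given channel.

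Let $h\in C_c^\infty(\RR)$ and $u:=\int h(\xi)u_{i\xi}\dd\xi$ with $u_z$ from~\eqref{eq:homogeneous}. An integration by parts in $\xi$ gives
\[
 \abs{u(s,r)}\le c\,\rho^{-1/2}\,\theta^\Upsilon\,(1+\abs{\log\rho})^{-1}.
\]
For fixed $s$ we have $\mathrm dr=\mathrm d\rho/\sin\theta$. Since $2\Upsilon\ge1$, it follows that $u(s):=u(s,\cdot)$ is bounded in $L^2(\RR_+;\CC^2)$ for $s\ge0$. The differential equation yields
\[
 \scprod{v,u(s)}-\scprod{v,u(0)}=-\int_0^s\scprod{dv,u(t)}\dd t,
\]
first for $v\in C_c^\infty$ and then for all $v\in\Dom(d)$. Let $\mathsf E$ be the spectral projection of $d$ for a compact subset of $(-\infty,0)$. Then $\mathsf Eu(s)=e^{-sd}\mathsf Eu(0)$, and boundedness forces $\mathsf Eu(0)=0$. As $\Ker d=\{0\}$, we conclude that $\sign(d)u(0)=u(0)$.

Now $u_z(0,r)$ equals $r^{z-1/2}\ee_+(z,\gamma)$ up to a nonvanishing factor that is smooth in $z$. Thus $\sign(d)f=f$ whenever $\tilde f(i\xi)=h(\xi)\ee_+(i\xi,\gamma)$ with $h\in C_c^\infty(\RR)$. With $\sigma_3=\operatorname{diag}(1,-1)$ we have $\sigma_3d_{\kappa,-\gamma}\sigma_3=-d_{\kappa,\gamma}$ and $\sigma_3\ee_+(z,-\gamma)=\ee_-(z,\gamma)$. Hence $\sign(d)f=-f$ whenever $\tilde f(i\xi)=h(\xi)\ee_-(i\xi,\gamma)$. Sums of these two kinds of functions are dense, which proves the claim.
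\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:massless}]
By Lemma~\ref{lem:symbol}, we have $S^0_{\tau,\gamma}=\Op(a)$ with
\[
 a_\kappa=(1-\tau)\bigl(2\Pi_\kappa(\cdot,0)-1\bigr)+\tau\bigl(2\Pi_\kappa(\cdot,\gamma)-1\bigr).
\]
Traceless $2\times2$ matrices satisfy $XY+YX=\tr(XY)$, so that
\begin{equation}\label{eq:square}
 a_\kappa^2=(1-2\tau)^2+4\tau(1-\tau)\Lambda_\kappa(\cdot,\gamma).
\end{equation}
This scalar is a convex combination of $1$ and $\Lambda_\kappa$. By Lemma~\ref{lem:uniform} it is bounded away from zero, and $a_\kappa^{-1}$ is uniformly bounded on the strip. Now apply~\eqref{eq:multiplier}.
\end{proof}

We insert~\eqref{eq:square} into~\eqref{eq:U} and use the symmetry $\tau\mapsto1-\tau$ together with $\frac1\pi\int_0^\pi(\cos^2t+\Lambda\sin^2t)^{-1}\dd t=\Lambda^{-1/2}$. This shows that $\Sigma^0_\gamma$ has the symbol $\Lambda^{-1/2}(\Pi(\cdot,0)+\Pi(\cdot,\gamma)-1)$. In particular,
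\begin{equation}\label{eq:SigmaSymbol}
 \Sigma^0_\gamma P^0_+=\Op\bigl(\Lambda(\cdot,\gamma)^{-1/2}\,\Pi(\cdot,\gamma)\Pi(\cdot,0)\bigr),\qquad\abs{\gamma}<\gamma_* .
\end{equation}

\section{Proofs of Theorems~\ref{thm:general} and~\ref{thm:coulomb}}\label{sec:proofs}

The operators $S_{\tau,\gamma}$ are already known to be invertible on $L^2$. What remains for Theorem~\ref{thm:general} is a regularity statement, which can be proved near each nucleus separately.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
All bounds in this proof are uniform for $\tau\in[0,1]$ and for $\gamma$ in a compact subset of the disc $\abs{\gamma}<\varrho$. Since $\nu_j=0$ is allowed, we may assume that there is at least one point $x_j$. A superscript $(j)$ refers to the massless operator $A^0-\gamma\nu_j/\abs{x-x_j}$, to which Proposition~\ref{prop:massless} applies after a translation.

Choose a smooth partition of unity $(\chi_j)$ with bounded gradients such that $\chi_j$ vanishes near $x_i$ for $i\neq j$. As a map from $H^{1/2}$ to $H^{-1/2}$, the difference
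\[
 G_j:=\bigl(A^0-\gamma\nu_j\abs{x-x_j}^{-1}\bigr)\chi_j-\chi_j(D+\gamma V)
\]
is multiplication by a bounded matrix function, and
\[
 \chi_jR_\gamma(\eta)-R^{(j)}_\gamma(\eta)\chi_j=R^{(j)}_\gamma(\eta)\,G_j\,R_\gamma(\eta).
\]
Applying~\eqref{eq:resbounds} with $m=0$ and with $m=1$ gives
\[
 \norm[\big]{(-\Delta)^{1/4}R^{(j)}_\gamma(\eta)\,G_j\,R_\gamma(\eta)}\le c\,\abs{\eta}^{-1/2}(1+\abs{\eta})^{-1},
\]
which is integrable over $\RR$. By~\eqref{eq:sign}, the $L^2$-bounded operator $\chi_jJ_\gamma-J_\gamma^{(j)}\chi_j$ is therefore bounded from $L^2$ to $H^{1/2}$. This includes $\gamma=0$, so the same holds for $X_j:=\chi_jS_{\tau,\gamma}-S^{(j)}_{\tau,\gamma}\chi_j$.

By Lemma~\ref{lem:key}, both $S_{\tau,\gamma}$ and $S^{(j)}_{\tau,\gamma}$ are invertible on $L^2$. Multiplying $X_j$ by their inverses and summing over $j$, we obtain
\begin{equation}\label{eq:parametrix}
 S_{\tau,\gamma}^{-1}=\sum_j\bigl(S^{(j)}_{\tau,\gamma}\bigr)^{-1}\bigl(\chi_j-X_jS_{\tau,\gamma}^{-1}\bigr).
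\end{equation}
By Proposition~\ref{prop:massless} and~\eqref{eq:inverse}, the right-hand side is uniformly bounded on $H^{1/2}$. In view of~\eqref{eq:U}, the operators $U_\gamma^{\pm1}$ are locally uniformly bounded on $H^{1/2}$. They are holomorphic on $L^2$, and $L^2$ is dense in $H^{-1/2}$. Hence they are weakly holomorphic, and thus holomorphic, on $H^{1/2}$.
\end{proof}

For the sharpness statement we show that the symbol of the massless Hamiltonian has branch points arbitrarily close to $\gamma_*$.

\begin{proof}[Proof of Theorem~\ref{thm:coulomb}]
By~\eqref{eq:Kato}, Theorem~\ref{thm:general} applies with $\varrho=\gamma_*$. Assume that the radius of convergence is larger. Then there is a $\gamma_1\in(\gamma_*,1)$ such that
\begin{equation}\label{eq:assumption}
 \abs{\fh^{(n)}[P_+u,P_+v]}\le c\,\gamma_1^{-n}\norm{u}_{H^{1/2}}\norm{v}_{H^{1/2}}\quad\text{ for all }\ n .
\end{equation}

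\emph{Step 1: Removing the mass.}
For $\abs{\gamma}<\gamma_*$ and $u,v\in H^{1/2}$ set
\[
 \fk_\gamma[u,v]:=\fb^0_\gamma[\Sigma^0_{\bar\gamma}P^0_+u,\Sigma^0_\gamma P^0_+v]=\sum_{n=0}^\infty\gamma^n\fk^{(n)}[u,v].
\]
We use the preceding proof with the single cutoff $\chi=1$. It shows that $P_+-P_+^0$ and, by~\eqref{eq:parametrix}, $\Sigma_\gamma-\Sigma^0_\gamma$ are bounded from $L^2$ to $H^{1/2}$. Hence so is
\[
 U_\gamma^{-1}P_+-\Sigma^0_\gamma P^0_+=(\Sigma_\gamma-\Sigma_\gamma^0)P_++\Sigma^0_\gamma(P_+-P_+^0).
\]
Since $\fb_\gamma-\fb^0_\gamma$ is bounded on $L^2$, it follows that
\[
 \abs{\fh_\gamma[P_+u,P_+v]-\fk_\gamma[u,v]}\le c\,\bigl(\norm{u}\,\norm{v}_{H^{1/2}}+\norm{u}_{H^{1/2}}\norm{v}\bigr)
\]
uniformly for $\abs{\gamma}\le\frac12$. By Cauchy's formula, a bound of the same kind holds for each Taylor coefficient.

Now replace $u$ and $v$ by $\lambda u(\lambda\,\cdot)$ and $\lambda v(\lambda\,\cdot)$, and let $\lambda\to\infty$ with $n$ fixed. This leaves $\fk^{(n)}$ and $\norm{(-\Delta)^{1/4}\,\cdot\,}$ unchanged, while the $L^2$-norms tend to zero. Thus~\eqref{eq:assumption} implies
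\begin{equation}\label{eq:assumption0}
 \abs{\fk^{(n)}[u,v]}\le c\,\gamma_1^{-n}\norm{(-\Delta)^{1/4}u}\,\norm{(-\Delta)^{1/4}v}\quad\text{ for all }\ n .
\end{equation}

\emph{Step 2: Passing to the symbol.}
Fix a channel with $\kappa=1$, drop the index $\kappa$, and write $z=\frac12+i\xi$. For constant $w\in\CC^2$, the operator $d_{1,\gamma}$ maps $r^{i\xi}w$ to $r^{i\xi-1}(\sigma_1-i\xi\cE-\gamma)w$. If $u,v$ have the radial parts $f,g$, then~\eqref{eq:SigmaSymbol} therefore gives
\[
 \fk_\gamma[u,v]=\frac1{2\pi}\int_\RR\scprod{\tilde f(z),k(\xi,\gamma)\tilde g(z)}\dd\xi,
\]
where
\begin{equation}\label{eq:k}
 k(\xi,\gamma)=\frac{\Pi(z,0)^*\,\Pi(z,\bar\gamma)^*\,(\sigma_1-i\xi\cE-\gamma)\,\Pi(z,\gamma)\,\Pi(z,0)}{\Lambda(\bar z,\gamma)^{1/2}\,\Lambda(z,\gamma)^{1/2}} .
\end{equation}
This symbol is continuous, holomorphic in $\gamma$, and $O(1+\abs{\xi})$ locally uniformly in $\gamma$. Its Taylor coefficients $k_n(\xi)$ are thus continuous, and they are the symbols of the forms $\fk^{(n)}$. The transforms of test functions are dense in $L^2(\RR,(1+\abs{\xi})\,\mathrm d\xi)$. Hence~\eqref{eq:assumption0} and~\eqref{eq:Hhalf} yield $\norm{k_n(\xi)}\le c\,\gamma_1^{-n}(1+\abs{\xi})$ for every $\xi$. Consequently, $k(\xi,\cdot)$ extends holomorphically to the disc $\abs{\gamma}<\gamma_1$.

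The number $\tr k(0,0)$ is a positive multiple of $\scprod{\ee_+(\frac12,0),\sigma_1\ee_+(\frac12,0)}=\cos2\omega(0)>0$. So $\tr k(\xi,\cdot)$ does not vanish identically if $\xi$ is small. By Lemma~\ref{lem:comparison}, the numerator in~\eqref{eq:k} and the product $\Lambda(\bar z,\cdot)\Lambda(z,\cdot)$ are meromorphic on the unit disc. We take the trace in~\eqref{eq:k} and square. It follows that, for small $\xi$, this product is the square of a meromorphic function on the disc $\abs{\gamma}<\gamma_1$. In particular, it has no simple zero there.

\emph{Step 3: A simple zero.}
Consider~\eqref{eq:Lambda} at the point $(z,\gamma)=(\frac12,\gamma_*)$. By~\eqref{eq:critical}, the argument of the first cosine in the numerator is $\pi/2$. By~\eqref{eq:monotone}, both of its partial derivatives are positive. The arguments of the other three cosines are
\[
 \omega(-\gamma_*)+\omega(0),\qquad2\omega(0),\qquad\omega(\gamma_*)+\omega(-\gamma_*).
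\]
They lie in $(-\pi/2,\pi/2)$, since $\omega$ is strictly increasing with $\omega>-\pi/2$ and $\omega(0)>0$. By the implicit function theorem, near $(\frac12,\gamma_*)$ the function $\Lambda$ is thus the product of $\gamma-\hat\gamma(z)$ and a nonvanishing holomorphic function. Here $\hat\gamma$ is holomorphic with $\hat\gamma(\frac12)=\gamma_*$ and $\hat\gamma'(\frac12)\neq0$.

For small $\xi\ne0$ we therefore have $\hat\gamma(z)\ne\hat\gamma(\bar z)$ and $\abs{\hat\gamma(z)}<\gamma_1$. Then $\hat\gamma(z)$ is a simple zero of $\Lambda(\bar z,\cdot)\Lambda(z,\cdot)$, which contradicts Step~2.

The radius of convergence thus equals $\gamma_*$, and the statement for $Z\le137$ follows from~\eqref{eq:numbers}. For $\gamma>\gamma_*$, the forms $\gamma^n\fh^{(n)}$ are unbounded in norm. The last assertion follows by polarization and the uniform boundedness principle.
\end{proof}

\appendix

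\section{The critical constant}\label{sec:constant}

\begin{proposition}
For $-1<\gamma<1$ one has $0<\mu(\gamma)<1$ and
\begin{equation}\label{eq:omega}
 \omega(\gamma)=\frac\pi4+\arctan\tanh\Bigl(\frac12\artanh\gamma-\artanh\mu(\gamma)\Bigr).
\end{equation}
Equation~\eqref{eq:gammastar} has exactly one solution $\gamma_*$ in $(0,1)$, and this solution satisfies~\eqref{eq:critical} and~\eqref{eq:numbers}.
\end{proposition}

\begin{proof}
Let $\varphi=\varphi_1(\,\cdot\,;\frac12,\gamma)$ and $\Upsilon=\sqrt{1-\gamma^2}$. By~\eqref{eq:pruefer}, the function $\psi:=\varphi-\theta/2$ satisfies
\[
 \psi'=(\gamma-\sin2\psi)\cot\theta-\cos2\psi,\qquad\psi(0)=\tfrac12\arcsin\gamma .
\]
As long as $\abs{\psi}<\pi/4$, we may define $y$ by $\tan\psi=\tanh(\frac12\artanh\gamma-y)$. The equation becomes
\begin{equation}\label{eq:y}
 y'=1-\Upsilon\cot\theta\,\sinh2y,\qquad y(0)=0 .
\end{equation}
We have $y'(0)=1/(1+2\Upsilon)>0$, and $y'=1$ at any later zero of $y$. Hence $0<y\le\theta$ for $\theta>0$, and $y$ exists on all of $[0,\pi/2]$.

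The function $w(\theta):=\exp\int_0^\theta\tanh y$ solves $w''+2\Upsilon\cot\theta\,w'=w$ with $w(0)=1$ and $w'(0)=0$. Thus $w={}_2F_1(a,\bar a;\Upsilon+\frac12;\sin^2\theta)$ with $a$ from~\eqref{eq:mu}. Gauss's connection formula gives, as $\theta\uparrow\pi/2$,
\[
 w(\theta)=\sqrt\pi\,\Gamma(\Upsilon+\tfrac12)\Bigl(\frac1{\abs{\Gamma(a+\frac12)}^2}-\frac{2\cos\theta}{\abs{\Gamma(a)}^2}\Bigr)+O(\cos^2\theta).
\]
Therefore $\tanh y(\pi/2)=w'(\pi/2)/w(\pi/2)=\mu(\gamma)$. This proves $0<\mu<1$ and~\eqref{eq:omega}.

Since $\mu(0)=2/\pi$, equation~\eqref{eq:gammastar} is equivalent to $\omega(\gamma)+\omega(0)=\pi/2$. As $\omega$ is strictly increasing, there is at most one solution. After exponentiation the equation reads
\begin{equation}\label{eq:exp}
 \frac{1+\gamma}{\Upsilon}=\frac{\pi+2}{\pi-2}\,e^{2y(\pi/2)} .
\end{equation}
From $\theta\cot\theta\le1-\theta^2/3$ we obtain
\[
 \int_0^{\pi/2}\cot\theta\,\sinh2\theta\dd\theta\le\int_0^\pi\frac{\sinh t}{t}\dd t-\frac{\pi\cosh\pi-\sinh\pi}{12}<5.47-2.07=3.4 .
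\]
Thus~\eqref{eq:y} and $0\le y\le\theta$ give $\pi-6.8\,\Upsilon\le2y(\pi/2)\le\pi$. Moreover,
\[
 104.2<\frac{\pi+2}{\pi-2}\,e^\pi<104.3 .
\]
Let $\gamma>0$. For $\Upsilon=0.0225$, the left-hand side of~\eqref{eq:exp} is less than $88.9$, while the right-hand side exceeds $104.2\,e^{-0.153}>89.4$. For $\Upsilon=0.019$, the left-hand side exceeds $105$, while the right-hand side is less than $104.3$. So a solution exists and satisfies $0.019<\sqrt{1-\gamma_*^2}<0.0225$. Since $137\,\alpha_{\mathrm{fs}}=0.999737\ldots$, this proves~\eqref{eq:numbers}.
\end{proof}

\begin{remark}
Let $t_1$ and $t_2$ denote the left- and right-hand sides of~\eqref{eq:gammastar}. Inserting~\eqref{eq:omega} into~\eqref{eq:k} shows that, for real $\abs{\gamma}<\gamma_*$, the symbol $k(0,\gamma)$ is $k(0,0)$ multiplied by
\[
 \sqrt{1-\gamma^2}\;\frac{\sinh(t_2-t_1)}{\sinh(t_2+t_1)}
 =1-\frac12\Bigl(\frac\pi2+\frac2\pi\Bigr)\gamma+\frac18\Bigl(\frac\pi2-\frac2\pi\Bigr)^2\gamma^2+O(\gamma^3).
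\]
The first zeros of the Taylor polynomials of degrees one and two are $0.906\ldots$ and $1.006\ldots$. These are the known critical couplings of the Brown--Ravenhall operator~\cite{EPS96} and of the Jansen--Hess operator~\cite{BSS02}. The full expression vanishes at $\gamma_*$, which is thus their counterpart to all orders.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSS02} R.~Brummelhuis, H.~Siedentop, E.~Stockmeyer, \emph{The ground state energy of relativistic one-electron atoms according to Jansen and Hess}, Doc. Math. \textbf{7} (2002), 167--182.

\bibitem{Cue12} J.-C.~Cuenin, \emph{Block-diagonalization of operators with gaps, with applications to Dirac operators}, Rev. Math. Phys. \textbf{24} (2012), 1250021.

\bibitem{DK70} C.~Davis, W.~M.~Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{DES00} J.~Dolbeault, M.~J.~Esteban, \'E.~S\'er\'e, \emph{On the eigenvalues of operators with gaps. Application to Dirac operators}, J. Funct. Anal. \textbf{174} (2000), 208--226.

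\bibitem{DK74} M.~Douglas, N.~M.~Kroll, \emph{Quantum electrodynamical corrections to the fine structure of helium}, Ann. Physics \textbf{82} (1974), 89--155.

\bibitem{EPS96} W.~D.~Evans, P.~Perry, H.~Siedentop, \emph{The spectrum of relativistic one-electron atoms according to Bethe and Salpeter}, Comm. Math. Phys. \textbf{178} (1996), 733--746.

\bibitem{GLS99} M.~Griesemer, R.~T.~Lewis, H.~Siedentop, \emph{A minimax principle for eigenvalues in spectral gaps: Dirac operators with Coulomb potentials}, Doc. Math. \textbf{4} (1999), 275--283.

\bibitem{GS99} M.~Griesemer, H.~Siedentop, \emph{A minimax principle for the eigenvalues in spectral gaps}, J. London Math. Soc. (2) \textbf{60} (1999), 490--500.

\bibitem{Hess86} B.~A.~Hess, \emph{Relativistic electronic-structure calculations employing a two-component no-pair formalism with external-field projection operators}, Phys. Rev. A \textbf{33} (1986), 3742--3748.

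\bibitem{HS07} M.~Huber, E.~Stockmeyer, \emph{Perturbative implementation of the Furry picture}, Lett. Math. Phys. \textbf{79} (2007), 99--108.

\bibitem{JH89} G.~Jansen, B.~A.~Hess, \emph{Revision of the Douglas--Kroll transformation}, Phys. Rev. A \textbf{39} (1989), 6016--6017.

\bibitem{Kato83} T.~Kato, \emph{Holomorphic families of Dirac operators}, Math. Z. \textbf{183} (1983), 399--406.

\bibitem{Kato95} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1995.

\bibitem{Kon67} V.~A.~Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{16} (1967), 209--292.

\bibitem{MM15} S.~Morozov, D.~M\"uller, \emph{On the minimax principle for Coulomb--Dirac operators}, Math. Z. \textbf{280} (2015), 733--747.

\bibitem{MM17} S.~Morozov, D.~M\"uller, \emph{Lower bounds on the moduli of three-dimensional Coulomb--Dirac operators via fractional Laplacians with applications}, J. Math. Phys. \textbf{58} (2017), 072302.

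\bibitem{Nen76} G.~Nenciu, \emph{Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms}, Comm. Math. Phys. \textbf{48} (1976), 235--247.

\bibitem{Pel03} V.~V.~Peller, \emph{Hankel Operators and Their Applications}, Springer, New York, 2003.

\bibitem{RW15} M.~Reiher, A.~Wolf, \emph{Relativistic Quantum Chemistry}, 2nd ed., Wiley-VCH, Weinheim, 2015.

\bibitem{SST20} L.~Schimmer, J.~P.~Solovej, S.~Tokus, \emph{Friedrichs extension and min-max principle for operators with a gap}, Ann. Henri Poincar\'e \textbf{21} (2020), 327--357.

\bibitem{See} A.~Seelmann, \emph{On a minimax principle in spectral gaps}, arXiv:2008.02489.

\bibitem{SS06} H.~Siedentop, E.~Stockmeyer, \emph{The Douglas--Kroll--He\ss{} method: convergence and block-diagonalization of Dirac operators}, Ann. Henri Poincar\'e \textbf{7} (2006), 45--58.

\bibitem{Tha92} B.~Thaller, \emph{The Dirac Equation}, Springer, Berlin, 1992.

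\bibitem{Yaf99} D.~Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
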